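\documentclass[leqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\liu}{\mathfrak{u}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\mup}{\mu_\liep}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\operatorname{ev}}

\title{Linear models for gradient maps on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

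\begin{document}
\begin{abstract}
We show that the stability theory of a Hamiltonian action on an arbitrary compact K\"ahler manifold $Z$ is that of finitely many linear representations. More precisely, let the complexification $U^\C$ of a compact group act holomorphically on $Z$, with a momentum map for $U$. Up to an error bounded uniformly on $Z\times U^\C$, the Kempf-Ness function is a positive combination of functions $\log\|gv_j(z)\|$, where the vectors $v_j(z)$ depend locally holomorphically on $z$. The same vectors embed every orbit closure in projective space. No projectivity or rationality is assumed. For every compatible real reductive subgroup we deduce a criterion for semistability by invariant functions, and we determine the singularities of the infimum of the Kempf-Ness function. If $U$ is a torus, we prove that for every $r$ the whole of $Z$ has a $U^\C$-equivariant $C^r$ embedding in a projective space.
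\end{abstract}
\maketitle

\section{Introduction}
In this paper we compare stability on K\"ahler manifolds with stability in linear representations. We consider a compact connected K\"ahler manifold $(Z,\omega)$ on which the complexification $U^\C$ of a compact Lie group $U$ acts holomorphically. We assume that $U$ preserves $\omega$ and that there is an equivariant momentum map $\mu:Z\to\liu^*$. A compatible subgroup $G=K\exp(\liep)$ of $U^\C$ then has a gradient map $\mup:Z\to\liep$ \cite{HSS}. Stable, semistable and polystable points are defined by the position of their $G$-orbits relative to $\mup^{-1}(0)$.

In a representation, semistability has three descriptions: by the momentum map, by the weights of one-parameter subgroups, and by invariant polynomials \cite{KN,RS}. They are linked by the function $g\mapsto\log\|gv\|$. On a K\"ahler manifold this function is replaced by the Kempf-Ness function $\Phi(z,g)$, which is obtained by integrating $\mu$. The equivalence of the first two descriptions was established for complex groups by Teleman \cite{Te} and Mundet i Riera \cite{Mu2}, see also \cite{GRS}, and for real reductive groups by Biliotti and Windare \cite{BW}. These proofs work directly on $Z$. Indeed, $Z$ may have no non-constant meromorphic function, so that there is no evident representation and no ring of invariants.

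Our aim is to show that the representations exist nevertheless. We prove (Theorem \ref{main}) that there are representations $V_1,\dots,V_m$ of $U^\C$, positive numbers $c_j$ and, on each member of a finite open cover of $Z$, holomorphic maps $v_j$ to $V_j\setminus\{0\}$ such that
\[
\Phi(z,g)=\sum_{j=1}^m c_j\log\|g\,v_j(z)\|+O(1),
\]
uniformly in $z$ and in $g\in U^\C$. Moreover, $gz\mapsto g[v_j(z)]$ extends to an isomorphism of orbit closures. Hence, for every compatible $G$, the maximal weights and the stability of $z$ are those of a point in a product of projective spaces (Theorem \ref{transfer}). Since the estimate is uniform in $z$, we also obtain the missing third description. Semistability is the non-vanishing of one of finitely many invariant functions, and these functions compute $\inf_G\Phi(z,\cdot)$ up to a bounded error (Theorem \ref{hilbert}). If $U$ is a torus, we prove a global Kodaira type theorem: for every $r$, the manifold $Z$ has a $U^\C$-equivariant $C^r$ embedding in a product of projective spaces which preserves all maximal weights and almost preserves $\mu$ (Theorem \ref{torus}).

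The closest earlier results that we know require some algebraicity. For projective $Z$, Heinzner and Migliorini \cite{HM} proved that the set of semistable points of $\mu$ is that of an ample line bundle. Greb \cite{Gb} treated singular algebraic varieties and proved an equivariant Kodaira theorem relative to a projective quotient. For general $Z$ the action is meromorphic \cite{So,Fu1}, so that orbit closures are analytic and Moishezon. They remain analytic when $Z$ is not compact \cite{GMO}. Their singularities are not controlled, so Namikawa's projectivity criterion \cite{Nam} does not apply to them.

Our proof starts from Kodaira's approximation of a K\"ahler class by rational classes, which has been used for fibrations in \cite{CP,CH}. The line bundles obtained in this way are not holomorphic on $Z$. The main point is that the obstruction cancels on the closure of the orbit relation in $Z\times Z$. For tori we work with the non-holomorphic bundles themselves, and we adapt the argument of Guillemin and Sternberg \cite{GS} that invariant sections decay towards the unstable set. Embeddings of any finite class $C^r$ also occur in the theorem of Ohsawa and Sibony on Levi flat manifolds \cite{OS}.

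The paper is arranged as follows.

Section \ref{prelim} fixes the notation and states the results that we quote. In Section \ref{integral} we decompose a momentum map into integral ones. Section \ref{linear} contains the main theorem, and Section \ref{stability} its consequences for real reductive groups. In Section \ref{tori} we prove the embedding theorem for tori. Section \ref{examples} gives examples, and Section \ref{final} records what remains open.

\section{Preliminaries}\label{prelim}
\subsection{Gradient map}
Let $Z$, $\omega$, $U$ and $\mu$ be as above. For $\zeta\in\liu^\C$ we denote by $\zeta_Z$ the induced real vector field, so that $(i\zeta)_Z=J\zeta_Z$. For $\xi\in\liu$ we write $\mu^\xi=\mu(\cdot)(\xi)$, and our convention is $d\mu^\xi=\iota_{\xi_Z}\omega$. We fix an invariant norm on $i\liu$.

A closed subgroup $G\subset U^\C$ is \emph{compatible} if $G=K\exp(\liep)$, where $K=G\cap U$ and $\liep=\lieg\cap i\liu$. Its gradient map is given by $\langle\mup,\beta\rangle=\mu^{-i\beta}$ for $\beta\in\liep$. A point $z$ is \emph{semistable} if $\overline{G\cdot z}$ meets $\mup^{-1}(0)$, and \emph{polystable} if $G\cdot z$ does. It is \emph{stable} if it is polystable and $\lieg_z$ is conjugate to a subalgebra of $\liek$.

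On a closed $G$-invariant real submanifold $X\subset Z$ these notions are the restrictions of those on $Z$, so we state everything on $Z$. They do not change when $U$ and $G$ are replaced by their identity components. \emph{From now on $U$ is connected.}

\subsection{The Kempf-Ness function}
For $u\in U$ and $\beta\in i\liu$, put
\begin{equation}\label{defKN}
\Phi(z,u\exp\beta)=\int_0^1\mu^{-i\beta}(\exp(t\beta)z)\,dt .
\end{equation}
The second derivative of $t\mapsto\Phi(z,\exp t\beta)$ is $\|\beta_Z\|^2$, and
\begin{equation}\label{cocycle}
\Phi(z,g'g)=\Phi(z,g)+\Phi(gz,g'),
\end{equation}
see \cite{Mu1,BW}. The \emph{maximal weight} is
\[
\lambda(z,\beta)=\lim_{t\to+\infty}\mu^{-i\beta}(\exp(t\beta)z)=\lim_{t\to+\infty}t^{-1}\Phi(z,\exp t\beta).
\]

\begin{theorem}[\cite{BW}]\label{BW}
Let $G$ be compatible and let $z\in Z$.
\begin{enumerate}
\item $z$ is stable if and only if $\lambda(z,\beta)>0$ for all $\beta\in\liep\setminus\{0\}$.
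\item $z$ is semistable if and only if $\lambda(z,\beta)\ge0$ for all $\beta\in\liep$.
\item $z$ is polystable if and only if it is semistable and, for $\beta\in\liep$, the weight $\lambda(z,\beta)$ vanishes exactly when $\lim_{t\to+\infty}\exp(t\beta)z\in G\cdot z$.
\end{enumerate}
\end{theorem}

By a representation we mean a finite dimensional unitary representation $V$ of $U$, extended holomorphically to $U^\C$. We normalize the Fubini-Study form and its momentum map $\mu_V$ so that the Kempf-Ness function of $\PP(V)$ is
\[
\Phi_V([v],g)=\log\frac{\|gv\|}{\|v\|}.
\]

\subsection{Results from complex geometry}
We shall use the following three theorems.

\begin{theorem}[\cite{So,Fu1}]\label{mero}
Suppose that every holomorphic $1$-form on $Z$ vanishes on the fields $\zeta_Z$. Let $\overline{U^\C}$ be a smooth projective compactification of $U^\C$. Then the closure of the graph of the action is an analytic subset of $\overline{U^\C}\times Z\times Z$.
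\end{theorem}

\begin{theorem}[{\cite[Proposition 8.2.7]{De}, \cite{Fu2}}]\label{deligne}
Let $R$ be a closed irreducible analytic subset of a compact K\"ahler manifold $M$, and let $W\to R$ be a resolution. If a class in $H^2(M,\C)$ vanishes on $W$, then it vanishes on $R$.
\end{theorem}
This is the strictness of the weight filtration. Deligne states it for algebraic varieties, and \cite{Fu2} provides the mixed Hodge structures in the K\"ahler case.

\begin{theorem}[{\cite{Gr}, \cite[Proposition 1.4]{Nak}}]\label{ample}
Let $p:R\to Z$ be a proper holomorphic map of reduced complex spaces. Let $\Lambda$ be a holomorphic line bundle on $R$ whose restriction to $p^{-1}(z_0)$ has a metric with strictly plurisubharmonic local weights. Then over a neighbourhood of $z_0$ some power $\Lambda^k$ is relatively very ample, that is, local generators of the coherent sheaf $p_*\Lambda^k$ embed $R$ in $Z\times\PP^n$ over that neighbourhood.
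\end{theorem}

\section{Integral momentum maps}\label{integral}
Fix a maximal torus $T\subset U$, and let $\liet_\Z=\{\xi\in\liet:\exp(2\pi\xi)=e\}$. Fix also a point $y_0\in Z^T$, for example a maximum of $\mu^\xi$ where $\xi$ generates a dense subgroup of $T$. The following two lemmas are classical.

\begin{lemma}\label{forms}
Let $\xi\in\liu$.
\begin{enumerate}
\item Every holomorphic $1$-form vanishes on $\xi_Z$.
\item If $\eta$ is a harmonic $2$-form, then $\iota_{\xi_Z}\eta$ is exact.
\item If $\sigma$ is a holomorphic $2$-form, then $\iota_{\zeta_Z}\sigma=0$ for all $\zeta\in\liu^\C$, and $\sigma$ is $U^\C$-invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\theta$ is a holomorphic $1$-form, then $\theta(\xi_Z)$ is a holomorphic function, hence a constant. It vanishes at a maximum of $\mu^\xi$. This proves (1), and shows that $\theta(\xi_Z)=0$ for every harmonic $1$-form $\theta$.

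Harmonic forms are $U$-invariant, so $\iota_{\xi_Z}\eta$ is closed. Let $n=\dim_\C Z$. Contracting the zero form $\eta\wedge\theta\wedge\omega^{n-1}$ with $\xi_Z$, we get
\[
\iota_{\xi_Z}\eta\wedge\theta\wedge\omega^{n-1}=(n-1)\,\eta\wedge\theta\wedge d\mu^\xi\wedge\omega^{n-2}.
\]
The right hand side is exact. Now (2) follows from the hard Lefschetz theorem and Poincar\'e duality.

Finally, $\iota_{\xi_Z}\sigma$ is holomorphic and exact, so it is zero. Then $\iota_{J\xi_Z}\sigma=0$ as well, and $\sigma$ is invariant because it is closed.
\end{proof}

\begin{lemma}\label{kostant}
Let $U$ act on a connected manifold $N$, and let $y\in N^T$. Let $L\to N$ be a Hermitian line bundle with a unitary connection $\nabla$ of curvature $-i\alpha$. Let $\nu:N\to\liu^*$ be equivariant, with $d\nu^\xi=\iota_{\xi_N}\alpha$. Then the operators
\begin{equation}\label{lift}
\xi\cdot s=-\nabla_{\xi_N}s+i\nu^\xi s
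\end{equation}
integrate to an action on $L$ of the universal cover $\widetilde U$, which preserves the metric and $\nabla$. If $\nu^\xi(y)\in\Z$ for all $\xi\in\liet_\Z$, this action descends to $U$.
\end{lemma}
\begin{proof}
The first assertion is due to Kostant \cite{Ko}. An element of the kernel of $\widetilde U\to U$ has the form $\exp(2\pi\xi)$ with $\xi\in\liet_\Z$. It covers the identity and preserves $\nabla$, so it acts by a constant. On the fibre $L_y$ this constant is $e^{2\pi i\nu^\xi(y)}$.
\end{proof}

Let $\mathcal K$ be the real vector space of pairs $(\eta,\nu)$, where $\eta$ is a real $(1,1)$-form harmonic for $\omega$, and $\nu:Z\to\liu^*$ is equivariant with $d\nu^\xi=\iota_{\xi_Z}\eta$. By Lemma \ref{forms} every such $\eta$ occurs, since the primitives with mean value zero define an equivariant $\nu$. Two choices of $\nu$ differ by a constant vanishing on $[\liu,\liu]$. Thus $\mathcal K$ is finite dimensional. The \emph{K\"ahler pairs}, those with $\eta>0$, form an open convex cone containing $(\omega,\mu)$.

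\begin{definition}
A pair $(\eta,\nu)\in\mathcal K$ is integral if
\begin{enumerate}
\item there is a holomorphic $2$-form $\sigma$ with $[\eta+\sigma+\bar\sigma]\in2\pi H^2(Z,\Z)$;
\item $\nu^\xi(y_0)\in\Z$ for all $\xi\in\liet_\Z$.
\end{enumerate}
\end{definition}
We do not ask that the class of $\eta$ itself be integral.

\begin{proposition}\label{decomposition}
There are integral K\"ahler pairs $(\omega_j,\mu_j)$ and numbers $b_j>0$ such that $(\omega,\mu)=\sum_{j=1}^m b_j(\omega_j,\mu_j)$. Their Kempf-Ness functions satisfy $\Phi=\sum_j b_j\Phi_j$.
\end{proposition}
\begin{proof}
A point of an open convex cone is a positive combination of finitely many points of any dense subset, and \eqref{defKN} is linear in $\mu$. So it suffices to show that the rational multiples of integral pairs are dense in $\mathcal K$.

The $(1,1)$-parts of the harmonic representatives of $2\pi H^2(Z,\mathbb Q)$ are dense among real harmonic $(1,1)$-forms. Hence we only have to approximate a pair $(\eta,\nu)$ which satisfies (1). Put $\alpha=\eta+\sigma+\bar\sigma$, and choose a Hermitian line bundle with curvature $-i\alpha$. By Lemma \ref{forms} we have $d\nu^\xi=\iota_{\xi_Z}\alpha$, so $\widetilde U$ acts on this bundle. It follows that $\nu^\xi(y_0)\in\Z$ whenever $\xi\in\liet$ and $\exp(2\pi\xi)=e$ in $\widetilde U$. These $\xi$ form a lattice in $\liet\cap[\liu,\liu]$. After adding to $\nu$ an arbitrarily small constant vanishing on $[\liu,\liu]$, the form $\nu(y_0)$ is therefore rational on $\liet_\Z$. A multiple of the new pair is integral.
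\end{proof}

\section{Linearization of the Kempf-Ness function}\label{linear}
Let $p,q:Z\times Z\to Z$ be the two projections. In this section $U^\C$ acts on $Z\times Z$ through the second factor. Let
\[
R=\overline{\{(z,gz):z\in Z,\ g\in U^\C\}}\subset Z\times Z .
\]
By Lemma \ref{forms}, Theorem \ref{mero} and Remmert's proper mapping theorem, $R$ is an irreducible analytic set. It is $U^\C$-invariant and contains the diagonal. For $\Omega\subset Z$ open we write $R_\Omega=R\cap p^{-1}(\Omega)$.

\begin{lemma}\label{bundle}
Suppose that $(\omega,\mu)$ is integral. Then on a $U$-invariant open neighbourhood $N$ of $R$ there is a holomorphic Hermitian line bundle $\Lambda$ with curvature $-i(q^*\omega-p^*\omega)$. The group $U$ acts holomorphically and isometrically on $\Lambda$, according to \eqref{lift} with $\nu=\mu\circ q$.
\end{lemma}
\begin{proof}
Let $\sigma$ be as in the definition, and put $\Sigma=q^*\sigma-p^*\sigma$. By Lemma \ref{forms} (3), the pull-back of $\Sigma$ by the map $(g,z)\mapsto(z,gz)$ is zero. This map is generically a submersion to the regular part of $R$. Hence the holomorphic form $\Sigma$ vanishes on a resolution of $R$. By Theorem \ref{deligne}, its class vanishes in $H^2(R,\C)$.

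This group is the direct limit of the cohomology groups of the neighbourhoods of $R$. So $\Sigma$ is exact on some neighbourhood $N$, which we may take connected and $U$-invariant. On $N$ we then have
\[
[q^*\omega-p^*\omega]=(q^*-p^*)[\omega+\sigma+\bar\sigma]\in2\pi H^2(N,\Z).
\]
Thus there is a Hermitian line bundle $\Lambda\to N$ with a unitary connection of the required curvature. This curvature has type $(1,1)$, so the connection defines a holomorphic structure. Now apply Lemma \ref{kostant} with the fixed point $(y_0,y_0)$.
\end{proof}

\begin{proposition}\label{one}
Suppose that $(\omega,\mu)$ is integral. Then there are an integer $k\geq1$, a representation $V$ and a finite open cover of $Z$ with the following property. For each member $\Omega$ of the cover there are a $U^\C$-equivariant holomorphic map $\psi:R_\Omega\to\PP(V)$ and a bounded continuous function $h:R_\Omega\to\R$ such that $(p,\psi):R_\Omega\to\Omega\times\PP(V)$ is a closed embedding and
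\begin{equation}\label{exact}
\Phi(x,g)=\tfrac1k\Phi_V(\psi(z,x),g)+h(z,gx)-h(z,x)
\end{equation}
for all $(z,x)\in R_\Omega$ and $g\in U^\C$.
\end{proposition}
\begin{proof}
On $N\cap p^{-1}(z_0)$ the curvature of $\Lambda$ is $-iq^*\omega$, so Theorem \ref{ample} applies at every $z_0\in Z$. Since $Z$ is compact, one power $\Lambda^k$ works for all $z_0$. Let $\mathcal G=p_*(\Lambda^k|_R)$.

Let $\Omega$ be a Stein neighbourhood of $z_0$. The group $U$ acts continuously on the Fr\'echet space $H^0(R_\Omega,\Lambda^k)$, so the $U$-finite vectors are dense in it. This space maps continuously onto the finite dimensional fibre $\mathcal G_{z_0}/\mathfrak m_{z_0}\mathcal G_{z_0}$. Hence some finite dimensional $U$-submodule $E$ maps onto this fibre. By Nakayama's lemma, after shrinking $\Omega$, the space $E$ generates $\mathcal G$ over $\Omega$. Let $V=E^*$, with an invariant Hermitian product. Evaluation of sections is a $U$-equivariant holomorphic map
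\[
\ev:\Lambda^{-k}|_{R_\Omega}\longrightarrow V
\]
which is injective on every fibre. It induces $\psi:R_\Omega\to\PP(V)$, and $(p,\psi)$ is a closed embedding. Define $h(z,x)=-\frac1k\log\|\ev(e)\|$, where $e$ is a unit vector over $(z,x)$. This function is continuous and $U$-invariant. It is bounded after we shrink $\Omega$ again.

Let $\beta=i\xi$ with $\xi\in\liu$, and let $s\in E$. Since $s$ is holomorphic along the orbits, \eqref{lift} gives
\[
\nabla_{\beta_Z}s=i\nabla_{\xi_Z}s=-\beta\cdot s-k\,(\mu^{-i\beta}\circ q)\,s .
\]
Let $e_t$ be a parallel unit section of $\Lambda^{-k}$ along $t\mapsto(z,\exp(t\beta)x)$, and let $w_t=\ev(e_t)$. The last identity says that
\[
\dot w_t=\beta w_t-k\,\mu^{-i\beta}(\exp(t\beta)x)\,w_t .
\]
Therefore
\[
w_1=e^{-k\Phi(x,\exp\beta)}\exp(\beta)w_0 .
\]
This shows that $\psi$ commutes with $\exp\beta$, and taking norms gives \eqref{exact} for $g=\exp\beta$. Both assertions extend to $U^\C=U\exp(i\liu)$ by $U$-equivariance. Finally, choose a finite subcover and replace each $V$ by the direct sum of those which occur.
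\end{proof}

We now drop the integrality assumption.

\begin{theorem}\label{main}
Let $(Z,\omega)$ be a compact connected K\"ahler manifold with a holomorphic $U^\C$-action and a momentum map $\mu$. There are representations $V_1,\dots,V_m$, positive numbers $c_1,\dots,c_m$ and $C$, and a finite open cover of $Z$, such that on each member $\Omega$ of the cover there are holomorphic maps $v_j:\Omega\to V_j\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item For all $z\in\Omega$ and all $g\in U^\C$,
\[
\Bigl|\Phi(z,g)-\sum_{j=1}^m c_j\log\|g\,v_j(z)\|\Bigr|\le C .
\]
\item For each $j$, the rule $(z,gz)\mapsto(z,g[v_j(z)])$ is well defined and extends to a closed holomorphic embedding $R_\Omega\to\Omega\times\PP(V_j)$. In particular, $\overline{U^\C\cdot z}$ is equivariantly biholomorphic to the projective variety $\overline{U^\C\cdot[v_j(z)]}$.
\end{enumerate}
\end{theorem}
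\begin{proof}
Apply Proposition \ref{one} to each pair $(\omega_j,\mu_j)$ of Proposition \ref{decomposition}. This gives $k_j$, $V_j$ and maps $\psi_j$. Choose a finite common refinement of the covers on whose members $z\mapsto\psi_j(z,z)$ has a holomorphic lift $v_j$ with $\log\|v_j\|$ bounded. Taking $x=z$ in \eqref{exact}, we get
\begin{equation}\label{each}
k_j\Phi_j(z,g)=\log\|g\,v_j(z)\|+O(1),
\end{equation}
uniformly in $z$ and $g$. So (1) holds with $c_j=b_j/k_j$. The embedding in (2) is $(p,\psi_j)$.
\end{proof}

The maps $v_j$ are local and are not equivariant. They are, however, sections of global equivariant objects.

\begin{theorem}\label{sheaf}
There are $U^\C$-invariant coherent subsheaves $\FF_j\subset\OO_Z\otimes V_j$ with the following property. Let $\FF_j(z)\subset V_j$ be the space of values at $z$ of local sections of $\FF_j$. Then, for each $z\in Z$, the function
\[
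g\longmapsto\Phi(z,g)-\sum_j c_j\log\bigl\|g|_{\FF_j(z)}\bigr\|
\]
is bounded on $U^\C$. Consequently $Z$ has a finite partition into invariant locally closed analytic sets, on each of which the maximal weights are determined by an equivariant holomorphic map to a product of Grassmannians.
\end{theorem}
\begin{proof}
Let $\FF_j$ be the sheaf of local holomorphic maps $w$ to $V_j$ such that $\|gw(z)\|e^{-k_j\Phi_j(z,g)}$ is bounded on $U^\C$, locally uniformly in $z$. By \eqref{cocycle}, it is stable under $w\mapsto g_0\,w(g_0^{-1}\cdot)$ for all $g_0\in U^\C$. By \eqref{each}, over $\Omega$ the condition is that $\|gw(z)\|/\|gv_j(z)\|$ be bounded. In particular $v_j$ is a section of $\FF_j$, and for fixed $z$ the norm of $g|_{\FF_j(z)}$ is comparable to $\|gv_j(z)\|$. This proves the boundedness assertion.

To prove coherence, choose an effective divisor $D$ supported on $\overline{U^\C}\setminus U^\C$ such that the matrix coefficients of $V_j$ are sections of $\OO(D)$. Then $gw(z)$ is a section of $\OO(D)\otimes V_j$ on $\overline{U^\C}\times\Omega$. Let $\mathcal J$ be the integral closure of the ideal generated by the components of $gv_j(z)$. It is coherent, and it consists of the germs bounded by a multiple of the norm of these generators \cite{LT}. Hence $\FF_j|_\Omega$ is the kernel of a morphism
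\[
\OO_\Omega\otimes V_j\longrightarrow\mathrm{pr}_*\bigl(\OO(D)\otimes\OO/\mathcal J\bigr)\otimes V_j ,
\]
whose target is coherent by Grauert's direct image theorem.

The partition is given by the dimensions of the spaces $\FF_j(z)$, and the map is $z\mapsto(\FF_j(z))_j$. Locally it is given by minors of matrices of generators.
\end{proof}

\section{Stability and invariant functions}\label{stability}
Let $G=K\exp(\liep)$ be any compatible subgroup of $U^\C$. We do not assume that it is algebraic. We keep the notation of Theorem \ref{main}, whose data do not depend on $G$. We give $P=\prod_j\PP(V_j)$ the sum of the Fubini-Study forms with coefficients $c_j$, and we write $v=(v_1,\dots,v_m)$. For $\beta\in\liep$ and $\ell\in\R$, let $v_j^\ell(z)$ be the component of $v_j(z)$ in the $\ell$-eigenspace of $\beta$.

\begin{theorem}\label{transfer}
Uniformly in $z\in\Omega$, $\beta\in\liep$ and $t\in\R$, we have
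\[
\Phi(z,\exp t\beta)=\sum_jc_j\max_\ell\bigl(t\ell+\log\|v_j^\ell(z)\|\bigr)+O(1).
\]
In particular,
\[
\lambda(z,\beta)=\sum_jc_j\max\{\ell:v_j^\ell(z)\ne0\}.
\]
The point $z$ is stable, semistable or polystable for $G$ if and only if the point $[v(z)]\in P$ is.
\end{theorem}
\begin{proof}
We have $\|\exp(t\beta)v_j\|^2=\sum_\ell e^{2t\ell}\|v_j^\ell\|^2$, with at most $\dim V_j$ terms. So the two formulas follow from Theorem \ref{main} (1), and $z$ and $[v(z)]$ have the same maximal weights. By Theorem \ref{main} (2), the limit of $\exp(t\beta)z$ lies in $G\cdot z$ if and only if the limit of $\exp(t\beta)[v(z)]$ lies in $G\cdot[v(z)]$. Now apply Theorem \ref{BW} to $Z$ and to $P$.
\end{proof}

Let $G_{ss}$ be the connected subgroup with Lie algebra $[\lieg,\lieg]$, and let $\mathfrak c$ be the intersection of $\liep$ with the centre of $\lieg$. Since $\liep=\mathfrak c\oplus(\liep\cap[\lieg,\lieg])$, we have $G=K\exp(\mathfrak c)G_{ss}$. We write $A\asymp B$ if each of $A$, $B$ is bounded by a constant multiple of the other. An empty maximum of non-negative numbers is $0$, and $0^0=1$.

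\begin{lemma}\label{invariants}
There are finitely many functions on $\mathcal V=\bigoplus_jV_j$ of the form
\[
F_\nu=\prod_a|f_a|^{t_{\nu a}},\qquad t_{\nu a}\ge0,
\]
where the $f_a$ are real polynomials, such that each $F_\nu$ is invariant under $\exp(\mathfrak c)G_{ss}$ and
\[
\inf_{g\in G}\prod_j\|gw_j\|^{c_j}\asymp\max_\nu F_\nu(w)
\]
for all $w\in\prod_j(V_j\setminus\{0\})$. If $G=U^\C$, the $f_a$ can be taken to be complex polynomials instead.
\end{lemma}
\begin{proof}
Let $c=\sum_jc_j$ and $\mathfrak d=\mathfrak c\oplus\{s\in\R^m:\sum_jc_js_j=0\}$, where $s$ acts on $V_j$ by the scalar $s_j$. The infimum over these $s$ of $\max_je^{s_j}\|w_j\|$ is $\prod_j\|w_j\|^{c_j/c}$. Hence
\begin{equation}\label{reduce}
\inf_{g\in G}\prod_j\|gw_j\|^{c_j/c}\asymp\inf_{\delta\in\mathfrak d}\ \inf_{g\in G_{ss}}\|ge^\delta w\| .
\end{equation}

Choose finitely many homogeneous generators $f_a$ of $\R[\mathcal V]^{G_{ss}}$, of degrees $d_a>0$. The action of $\mathfrak d$ is diagonalizable over $\R$ and commutes with $G_{ss}$. So we may assume that $f_a\circ e^\delta=e^{d_a\chi_a(\delta)}f_a$ with $\chi_a\in\mathfrak d^*$.

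The vectors which have minimal norm in their $G_{ss}$-orbit form a closed cone, and the $f_a$ have no common zero on this cone except the origin \cite{KN,RS}. By homogeneity, $\|w\|\asymp\max_a|f_a(w)|^{1/d_a}$ on the cone. Applying this to a shortest vector in the closure of an orbit, we obtain
\[
\inf_{g\in G_{ss}}\|gw\|\asymp\max_a|f_a(w)|^{1/d_a}\qquad\text{for all }w\in\mathcal V.
\]

Let $\Pi$ be the polytope of all $\tau=(\tau_a)$ with $\tau_a\geq0$, $\sum_a\tau_a=1$ and $\sum_a\tau_a\chi_a=0$. Take logarithms and apply linear programming duality to the indices with $f_a(w)\ne0$. This gives
\[
\inf_{\delta\in\mathfrak d}\ \max_a\ e^{\chi_a(\delta)}|f_a(w)|^{1/d_a}=\max_{\tau\in\Pi}\prod_a|f_a(w)|^{\tau_a/d_a}.
\]
The maximum may be taken over the vertices $\tau_\nu$ of $\Pi$. By \eqref{reduce}, the exponents $t_{\nu a}=c\tau_{\nu a}/d_a$ have the required properties. If $G=U^\C$, the same proof applies to $\C[\mathcal V]^{G_{ss}}$.
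\end{proof}

\begin{theorem}\label{hilbert}
Let $F_\nu$ be as in Lemma \ref{invariants}. Uniformly for $z\in\Omega$, we have
\begin{equation}\label{capacity}
\inf_{g\in G}\Phi(z,g)=\log\max_\nu F_\nu(v(z))+O(1),
\end{equation}
and the following conditions are equivalent:
\begin{enumerate}
\item $z$ is semistable;
\item $\Phi(z,\cdot)$ is bounded from below on $G$;
\item $F_\nu(v(z))\neq0$ for some $\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Formula \eqref{capacity} follows from Theorem \ref{main} and Lemma \ref{invariants}. It shows that (2) and (3) are equivalent, and that the points satisfying (2) form an open subset of $Z$. This subset is $G$-invariant by \eqref{cocycle}. It contains $\mup^{-1}(0)$, where $\Phi\geq0$ on $G$ by convexity. Therefore it contains every semistable point. Conversely, (2) gives $\lambda(z,\beta)\ge0$ for all $\beta\in\liep$, and (1) follows from Theorem \ref{BW}.
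\end{proof}

The functions $f_a\circ v$ are real analytic, and they are holomorphic if $G=U^\C$. Thus the infimum of the Kempf-Ness function has analytic singularities, with real exponents, although $\omega$ is only assumed to be smooth.

\section{Torus actions}\label{tori}
In this section $U=T$ is a torus and $r\ge1$ is an integer. A function or a section is \emph{semi-invariant} if $T^\C$ acts on it through an algebraic character. Until Theorem \ref{torus} we assume that $(\omega,\mu)$ is integral. We fix a Hermitian line bundle $L\to Z$ with a unitary connection of curvature $-i(\omega+\sigma+\bar\sigma)$. By Lemmas \ref{forms} and \ref{kostant}, $T$ acts on $L$. In general $L$ has no holomorphic structure.

\begin{lemma}\label{extend}
The $T$-action on $L$ extends to a smooth $T^\C$-action by bundle maps such that $|g\ell|=e^{-\Phi(z,g)}|\ell|$ for $\ell\in L_z$. On sections it is generated by the operators
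\begin{equation}\label{A}
A_\zeta=-\nabla_{\zeta_Z}+i\mu^\zeta,\qquad\zeta\in\liet^\C,
\end{equation}
where $\mu^\zeta$ is extended complex linearly in $\zeta$.
\end{lemma}
\begin{proof}
Since $\iota_{\zeta_Z}\sigma=0$, we have
\[
[A_\zeta,A_{\zeta'}]=-i\bigl(\omega(\zeta_Z,\zeta'_Z)+\zeta_Z\mu^{\zeta'}-\zeta'_Z\mu^\zeta\bigr).
\]
For $\xi,\xi'\in\liet$ we have $\omega(\xi_Z,\xi'_Z)=0$ and $\omega(\xi_Z,J\xi'_Z)=\omega(\xi'_Z,J\xi_Z)$. It follows that the bracket vanishes for $\zeta,\zeta'\in\liet\cup i\liet$. For $\beta\in i\liet$, the flow corresponding to $A_\beta$ is parallel transport along $\exp(t\beta)z$, multiplied by $e^{-\Phi(z,\exp t\beta)}$. These flows are complete and commute with each other and with $T$. So they define an action of $T^\C=T\times\exp(i\liet)$.
\end{proof}

Let $y\in\mu^{-1}(0)$. By the holomorphic slice theorem \cite{HL,Sj}, the stabilizer of $y$ is $T_y^\C$, and an invariant neighbourhood of $y$ is identified with an invariant neighbourhood of $[e,0]$ in the affine variety $Y=T^\C\times_{T_y^\C}S$, where $S$ is the slice representation. Let $\pi:Y\to\C^l$ be given by generators of the invariants which are homogeneous of positive degree on $S$.

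The sets $Y_\delta=\{|\pi|<\delta\}$ are Stein. They form a basis of the $T^\C$-invariant neighbourhoods of $y$. Indeed, as in the proof of Lemma \ref{invariants}, an orbit in $S$ on which $\pi$ is small contains a short vector. For small $\delta$ we regard $Y_\delta$ as an open subset of $Z$.

\begin{lemma}\label{section}
Suppose that $\mu(y)=0$ and that $T_y$ acts trivially on $L_y$. Then for some $\delta_0>0$ there is a smooth, nowhere vanishing, $T^\C$-invariant section $s$ of $L$ over $Y_{\delta_0}$ with $|s(y)|=1$.
\end{lemma}
\begin{proof}
The homotopy $[g,w]\mapsto[g,tw]$, $0\le t\le1$, is equivariant and retracts $Y_\delta$ onto $T^\C\cdot y$, where $\sigma$ restricts to zero. The homotopy formula gives a $T$-invariant $1$-form $\theta$ on $Y_\delta$ with $d\theta=\sigma$. Since $\iota_{\zeta_Z}\sigma=0$, it satisfies $\theta(\zeta_Z)=0$ for all $\zeta$.

The connection $\nabla'=\nabla+i(\theta+\bar\theta)$ has curvature $-i\omega$, so it defines a $T$-invariant holomorphic structure on $L|_{Y_\delta}$. Formula \eqref{A} still holds with $\nabla'$ in place of $\nabla$. Hence $A_{i\xi}=iA_\xi$ on holomorphic sections, and a $T$-invariant holomorphic section is $T^\C$-invariant.

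The group $T_y^\C$ acts trivially on $L_y$. A unit vector of $L_y$ therefore extends to an invariant section over the closed submanifold $T^\C\cdot y$, and this section is holomorphic by \eqref{A}. Extend it holomorphically to the Stein manifold $Y_\delta$ and average over $T$. The set where the result does not vanish is an invariant neighbourhood of $y$, so it contains some $Y_{\delta_0}$.
\end{proof}

Put $\rho=-\log|s|$. Then $\rho(gx)=\rho(x)+\Phi(x,g)$ on $Y_{\delta_0}$.

\begin{lemma}\label{growth}
For every $\eps>0$ there are $\delta\in(0,\delta_0)$, $c>0$ and a compact set $Q\subset Y_{\delta_0}$ with the following property. Every $x\in Y$ with $|\pi(x)|\le\delta$ can be written as $x=\exp(\beta)x_0$, where $x_0\in Q$, $\beta\in i\liet$ and
\[
\rho(x)\ge c\|\beta\|-\eps .
\]
\end{lemma}
\begin{proof}
We claim that $\rho>0$ and $\mu\ne0$ on $\pi^{-1}(0)\setminus T\cdot y$. On $T^\C\cdot y$ this follows from $\mu(y)=0$, because $\rho$ is strictly convex along every non-constant curve $\exp(t\beta)y$. If $x\in\pi^{-1}(0)$ is not in this orbit, the Hilbert-Mumford criterion gives $\beta\in i\liet$ such that $\exp(t\beta)x$ converges to a point of $T^\C\cdot y$. The function $\rho(\exp(t\beta)x)$ is strictly convex and has a finite non-negative limit. Hence it is positive and has negative derivative, which proves the claim.

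Let $O$ be a $T$-invariant, relatively compact open neighbourhood of $T\cdot y$ in $Y_{\delta_0}$. By the claim, we can choose first $a>0$ and then $c>0$ such that, at the points of $\pi^{-1}(0)$,
\[
\rho>a\ \text{ on }\partial O,\qquad\|\mu\|>c\ \text{ on }\overline O\cap\{\rho=a\},\qquad\rho>-\eps\ \text{ on }\overline O .
\]
By compactness these inequalities persist on $\{|\pi|\le\delta\}$ for small $\delta$. We may also assume that every orbit in this set meets $O\cap\{\rho<a\}$. Let
\[
Q=\overline O\cap\{|\pi|\le\delta\}\cap\{\rho\le a\}.
\]
This is a compact $T$-invariant subset of $O$.

Given $x$, choose $\beta$ of least norm such that $x_0=\exp(-\beta)x\in Q$. If $\beta=0$, we are done. Otherwise $\beta$ locally minimizes $\|\beta\|$ under the constraint $\rho(\exp(-\beta)x)\le a$, so $\rho(x_0)=a$ and $\|\mu(x_0)\|>c$. The Lagrange multiplier rule gives $\mu^{-i\beta}(x_0)=\|\mu(x_0)\|\,\|\beta\|$. By convexity, $\rho(x)\ge a+c\|\beta\|$.
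\end{proof}

Let $f_0=1,f_1,\dots,f_n$ be semi-invariant generators of $\C[Y]$. Let $\phi=\phi_0\circ\pi$, where $\phi_0:\C^l\to[0,1]$ is smooth, is supported in the closed ball of radius $\delta$, and satisfies $\phi_0(0)=1$.

\begin{lemma}\label{zero}
For all large $k$, the sections $\phi f_as^k$, extended by zero outside $Y_{\delta_0}$, are semi-invariant $C^r$ sections of $L^k$ on $Z$.
\end{lemma}
\begin{proof}
The group $T^\C$ acts on the bundles of $r$-jets of functions and of sections of $L$ over the compact manifold $Z$. Writing $\exp\beta$ as a power of an element of a fixed compact set, we see that it acts with operator norm $O(e^{B\|\beta\|})$ for some $B$. The functions $\phi$, $f_a$ and the section $s$ are semi-invariant, and their jets are bounded on $Q$. After increasing $B$, their $r$-jets at $x=\exp(\beta)x_0$ are therefore $O(e^{B\|\beta\|})$. By the Leibniz rule and Lemma \ref{growth}, the $r$-jet of $\phi f_as^k$ at $x$ is bounded by
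\[
C_k\,|s(x)|^{k-r}e^{(r+2)B\|\beta\|}\le C_k'\,e^{((r+2)B-(k-r)c)\|\beta\|}.
\]
Take $k$ so large that the coefficient of $\|\beta\|$ is negative.

Suppose that points $x$ with $|\pi(x)|\le\delta$ converge in $Z$ to a point outside $Y_{\delta_0}$. Then $\|\beta\|\to\infty$, since otherwise the limit would lie in $T^\C\cdot Q$. Thus the $r$-jet of $\phi f_as^k$ tends to zero at the boundary of $Y_{\delta_0}$, and the extension by zero is $C^r$.
\end{proof}

\begin{theorem}\label{torus}
Let $(Z,\omega)$ be a compact connected K\"ahler manifold with a holomorphic $T^\C$-action and a momentum map $\mu$. For every integer $r\geq1$ and every $\eps>0$ there are representations $V_j$, numbers $c_j>0$, $T^\C$-equivariant $C^r$ embeddings $\psi_j:Z\to\PP(V_j)$ and a $C^r$ function $h$ with $|h|<\eps$, such that
\[
\Phi(z,g)=\sum_{j=1}^m c_j\Phi_{V_j}(\psi_j(z),g)+h(gz)-h(z)
\]
for all $z\in Z$ and $g\in T^\C$, and
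\[
\Bigl\|\mu-\sum_{j=1}^m c_j\,\mu_{V_j}\circ\psi_j\Bigr\|<\eps .
\]
\end{theorem}
\begin{proof}
We first prove everything except the last inequality. By Proposition \ref{decomposition} we may assume that $(\omega,\mu)$ is integral. Since $\eps$ is arbitrary, it is enough to obtain $|h|\le2\eps$.

Let $z\in Z$. The map $\beta\mapsto\mu(\exp(\beta)z)$ takes values in the affine space $\mu(z)+\liet_z^\perp$, and it is a submersion onto this space at $0$. This affine space is rational, because $\mu(z)|_{\liet_z}$ is the weight of the identity component of $T_z$ on $L_z$. Hence $z=\exp(\beta)y$, where $\mu(y)$ is rational and $2\|\beta\|\max\|\mu\|<\eps$.

Choose $d\ge1$ such that $d\mu(y)$ is integral on $\liet_\Z$, and twist the action on $L^d$ by the character which changes the momentum map to $d(\mu-\mu(y))$. Replacing $d$ by a multiple, we may assume that $T_y$ acts trivially on the twisted fibre at $y$. Lemmas \ref{section}, \ref{growth} and \ref{zero} now give $\phi$, $f_a$ and a section $s$ of $L^d$, which is semi-invariant for the original action. We have $|s|\le e^{d\eps}$ wherever $\phi\ne0$. Moreover, $\phi(z)=1$ and $|s(z)|>e^{-d\eps}$.

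By compactness, finitely many of the open sets $\{\phi>\frac12,\ |s|>e^{-d\eps}\}$ cover $Z$. For $k$ large and divisible, collect the corresponding $C^r$ sections $\phi f_as^{k/d}$ of $L^k$. They are the coordinates of a $T^\C$-equivariant map $\ev:L^{-k}\to V$, where $V$ is a sum of characters. They have no common zero, so they define an equivariant $C^r$ map $\psi:Z\to\PP(V)$.

Each set $\{\phi\ne0\}$ is the preimage under $\psi$ of an affine coordinate chart. On this set the functions $f_a$ are among the affine coordinates of $\psi$, and they define an injective immersion. Therefore $\psi$ is an embedding.

Put $h(z)=-\frac1k\log\|\ev(e)\|$, where $e\in L_z^{-k}$ is a unit vector. Since $|ge|=e^{k\Phi(z,g)}$, we obtain
\[
\Phi(z,g)=\tfrac1k\Phi_V(\psi(z),g)+h(gz)-h(z).
\]
By the choice of the cover, $\|\ev(e)\|\ge\frac12e^{-k\eps}$. The sections $\phi f_as^{k_0}$ are bounded for a fixed large $k_0$, so $\|\ev(e)\|\le Ce^{k\eps}$ with $C$ independent of $k$. Thus $|h|\le2\eps$ for large $k$.

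We return to an arbitrary pair and prove the last inequality. Let $\|\beta\|=1$ and $u(t)=h(\exp(t\beta)z)$. Then $u'(0)$ is the value of $\mu-\sum_jc_j\mu_{V_j}\circ\psi_j$ at $z$ on $-i\beta$. The functions $\Phi_{V_j}$ are convex along $\exp(t\beta)$, so $u''\le M$, where $M>0$ bounds $\|\beta_Z\|^2$ for all unit $\beta$. Taylor's formula gives $|u'(0)|\le2\sqrt{M\sup|h|}$. It remains to take $\sup|h|$ small enough.
\end{proof}

In particular, let $G\subset U^\C$ be compatible for an arbitrary $U$, and let $\mathfrak a\subset\liep$ be an Abelian subalgebra. Since $i\mathfrak a$ lies in the Lie algebra of a torus, the action of $\exp(\mathfrak a)$ on $Z$ is $C^r$-conjugate to a linear action on a real submanifold of a projective space.

\section{Examples}\label{examples}
Let $S$ be a K3 surface with trivial Picard group, and let $Z$ be the bundle of lines in $\OO_S\oplus TS$. Let $\C^*$ act by scaling $TS$. The manifold $Z$ is K\"ahler and simply connected, so the circle action has a momentum map for every invariant K\"ahler form. Every line bundle on $Z$ is a power of $\OO(1)$, and for $k\ge0$ we have
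\[
H^0(Z,\OO(k))=\bigoplus_{j\le k}H^0(S,\mathrm{Sym}^jT^*S)=\C
\]
by \cite{Kob}. Hence every meromorphic function on $Z$ is constant. So the embedding of Theorem \ref{torus} cannot be holomorphic, and the maps $[v_j]$ of Theorem \ref{main} cannot be holomorphic on all of $Z$.

On such manifolds the stability of a general point can be read from the convex hull of the image of the gradient map.

\begin{corollary}
Suppose that every meromorphic function on $Z$ is constant. Then there is a dense Zariski open subset $Z_0\subset Z$ such that $\lambda(z,\beta)=\max_Z\mu^{-i\beta}$ for all $z\in Z_0$ and all $\beta\in i\liu$. For every compatible $G$, the points of $Z_0$ are semistable if and only if $0$ lies in the convex hull of $\mup(Z)$. They are stable if and only if $0$ lies in its interior.
\end{corollary}
\begin{proof}
Let $Z_0$ be the set where all the spaces $\FF_j(z)$ of Theorem \ref{sheaf} have maximal dimension. The maps $z\mapsto\FF_j(z)$ are meromorphic on $Z$, hence constant. So $\lambda(z,\beta)$ does not depend on $z\in Z_0$. Since $\mu^{-i\beta}(z)\le\lambda(z,\beta)\le\max_Z\mu^{-i\beta}$ and $Z_0$ is dense, the formula follows. Now apply Theorem \ref{BW}.
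\end{proof}
The conclusion fails for the action of $\mathrm{SL}(2,\C)$ on $\PP^1$, where the image of $\mu$ is a sphere and no point is semistable.

Compactness in Theorem \ref{main} cannot be replaced by energy completeness in the sense of \cite{Te,BW}. Let $\C^*$ act on itself, with $\omega=2i\partial\bar\partial(\log|z|)^2$ and $\mu(1)=0$. Every non-constant curve $\exp(t\beta)z$ has infinite energy, so the action is energy complete. However, $\Phi(1,e^t)=t^2$ does not grow linearly.

\section{Final Remark}\label{final}
For non-Abelian $U$, Theorem \ref{main} embeds the orbit closures equivariantly and in families, but it does not embed $Z$ itself. We do not know whether Theorem \ref{torus} holds for every $U$. The natural attempt is to apply Section \ref{tori} to the product of $Z$ with a coadjoint orbit. The cut-off function $\phi$ then destroys holomorphy along the coadjoint orbit, so the resulting sections need not generate finite dimensional representations. We also do not know whether one can take $r=\infty$ in Theorem \ref{torus}.

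\end{document}
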